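\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Locating a Moving Target in Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invisible mouse walks on a connected graph with $n$ vertices. At each step a cat probes a vertex and learns only whether the distance from its probe to the mouse has gone up. Dayanikli and Rautenbach conjectured that the cat can locate the mouse to within distance $O(\log n)$. Guggiari, Roberts and Scott showed that the answer is $\Theta(\sqrt n)$, using trees whose degrees are necessarily large. We settle the case of bounded degree. The conjecture holds when the treewidth is also bounded. In general it fails almost as badly as possible: for every sufficiently large degree bound $\Delta\le n$, the optimal distance is $\sqrt n/(\log_\Delta n)^{\Theta(1)}$, up to constant factors. In particular, distance $\Omega(\sqrt n)$ can be forced exactly when the degree is allowed to be polynomial in $n$.
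\end{abstract}

\section{Introduction}

We study a search problem modelled on the game of ``hot and cold''. A cat looks for a mouse on a graph, and after each probe it is told whether it is farther from the mouse than it was at the previous probe. Two things make this difficult: (i) the cat receives comparisons and never sees a distance; (ii) the mouse moves between the two probes being compared, so an answer may reflect the mouse's move rather than the cat's.

Dayanikli and Rautenbach \cite{DR} introduced the game. They showed that the mouse can be located to within distance $O(\Delta)$ on a tree of maximum degree $\Delta$, and to within a constant distance on a grid. They conjectured that distance $O(\log n)$ is achievable on every connected graph with $n$ vertices. Guggiari, Roberts and Scott \cite{GRS} disproved this. They showed that distance $O(\sqrt n)$ is always achievable and that some trees require $\Omega(\sqrt n)$.

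By the result on trees in \cite{DR}, any such tree has a vertex of degree $\Omega(\sqrt n)$. This leaves open whether large degree is the only obstruction, that is, whether the conjecture is true for graphs of bounded degree. For these graphs we know of no earlier superlogarithmic lower bound and no earlier upper bound of $o(\sqrt n)$. We prove both, and the two bounds agree up to a power of $\log n$.

\paragraph{Motivation.}
Comparisons are the natural feedback from an uncalibrated sensor, which can report that a signal has weakened but cannot turn its strength into a range. Bounded degree is a natural assumption on the network being searched, and there is a reason to expect it to help. At a vertex of large degree the cat must rule out the branches one at a time. At a vertex of small degree, some direction leads toward a constant fraction of the candidates, which suggests a binary search. We determine how far this intuition can be trusted.

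Section~\ref{sec:setting} defines the game, and Section~\ref{sec:results} states the results and outlines the proofs.

\paragraph{Related Work.}
In the robber locating game \cite{Seager} a probe returns the exact distance. In the centroidal localization game \cite{Bosek}, several simultaneous probes are compared with one another. In two-sided search \cite{ACDL,LLD} the searcher may test arbitrary sets of vertices, and accuracy is measured by the number of remaining candidates. Binary search in graphs \cite{EKS} concerns a stationary target, and a query returns an edge on a shortest path to it. The feedback in our game is weaker than in these models, since it is a single comparison between distances measured at different times.

We use two ideas from earlier work. The first is the tournament among a few well spread vertices that underlies the upper bound of \cite{GRS}. The second comes from social choice: the stable lotteries of Cheng, Jiang, Munagala and Wang \cite{CJMW}. We include the short proofs of both.

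\section{Setting}\label{sec:setting}

\paragraph{The game.}
Let $G=(V,E(G))$ be a finite connected graph with distance $d$, and write $d(x,U)=\min_{u\in U}d(x,u)$. A \emph{walk} is a sequence of vertices in which consecutive terms are equal or adjacent. The mouse follows a walk $m_0,m_1,\ldots$. The cat knows $G$ and probes arbitrary vertices $c_0,c_1,\ldots$. After each probe $c_i$ with $i\ge1$ it receives the bit
\[
\sigma_i=\one\{d(c_i,m_i)\le d(c_{i-1},m_{i-1})\}.
\]
A strategy chooses each probe as a function of the earlier bits.

\paragraph{Localization distance.}
The cat \emph{locates the mouse to within $\rho$} at time $t$ if it can name a vertex at distance at most $\rho$ from the endpoint of every walk consistent with $\sigma_1,\ldots,\sigma_t$. Let $\loc(G)$ be the least $\rho$ for which some strategy achieves this at some time, whatever the mouse does. Let $\loc(n,\Delta)$ be the maximum of $\loc(G)$ over connected graphs with at most $n$ vertices and maximum degree at most $\Delta$. Throughout, $2\le\Delta\le n$ and
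\[
h=\frac{\log n}{\log\Delta}.
\]
A ball of radius $j$ in such a graph has at most $\Delta^{j+1}$ vertices.

\section{Our Results and Techniques}\label{sec:results}

\paragraph{Our results.}
For graphs of treewidth less than $k$ we show that $\loc(G)\le\Delta^{O(k)}\log n$ (Theorem~\ref{thm:tw}). The conjecture of Dayanikli and Rautenbach is therefore true when the degree and the treewidth are both bounded.

Our main result concerns a bound on the degree alone. For every $\eps>0$ there is a constant $\Delta_0$ such that, for large $n$ and all $\Delta_0\le\Delta\le n$,
\[
\Omega_\eps\!\left(\frac{\sqrt n}{h^{1+\eps}}\right)\le\loc(n,\Delta)\le O\!\left(\frac{\sqrt n}{h^{1/4}}\right)
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Taking $\eps=1$ gives graphs of constant degree with $\loc(G)=\Omega(\sqrt n/\log^2n)$. The two bounds also show that $\loc(n,\Delta)=\Theta(\sqrt n)$ if and only if $\Delta=n^{\Omega(1)}$.

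We do not determine the exact power of $h$. The constant $\Delta_0$ is large, so the conjecture remains open for small degree bounds such as $\Delta=3$.

\paragraph{Our techniques.}
\emph{Step 1: eliminating starting points (Section~\ref{sec:warmup}).} A tournament among $w$ vertices finds the one nearest to the mouse, with additive error $O(w)$. If a short tournament can always discard a fair fraction of the candidates for $m_0$, then the cat finishes before the mouse has moved far.

\emph{Step 2: finding good tournaments (Sections~\ref{sec:tw} and~\ref{sec:general}).} With bounded treewidth, separators supply these tournaments. In a general graph, the vertices with large balls around them are covered by few balls, and every other vertex is surrounded by a small sphere. We use a stable lottery to replace the vertices of these spheres by representatives that many candidates share. The degree bound makes near ties between representatives rare.

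\emph{Step 3: imitating a vertex of large degree (Section~\ref{sec:general}).} Replacing the centre of a subdivided star by a tree of bounded degree would let the cat do binary search. We use many trees in parallel and give the mouse two extra coordinates that select among them. By steering these coordinates, the mouse makes sure that a shortest path to the current probe always passes through a common root. The answers then depend only on the mouse's distance from that root.

\paragraph{Comment on the type of feedback.}
The lower bound is caused by the form of the questions and not by their number. Suppose the cat could ask any yes/no question about the mouse's current position. Start with $Z=V$. At each step split $Z$ into halves, ask which half contains the vertex of $Z$ nearest to the mouse (with ties broken in a fixed order), and keep that half. This leaves the distance from the mouse to $Z$ unchanged, and each move increases it by at most one. So the cat would achieve distance $\lceil\log_2n\rceil$ on every graph.

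\section{Warmup: Degree is Arbitrary}\label{sec:warmup}

We start with the tournament, and recover the upper bound of \cite{GRS}.

\begin{lemma}\label{lem:tour}
Let $U$ be a set of $k\ge1$ vertices, and suppose the mouse is at $x$ at time $t$. In the next $2k$ steps the cat can find a winner $u^*\in U$ with
\[
d(m_{t+2k},u^*)\le d(x,U)+2k
\qquad\text{and}\qquad
d(x,u^*)\le d(x,U)+4k.
\]
\end{lemma}

\begin{proof}
Write $U=\{u_1,\ldots,u_k\}$ and let $u_1$ be the first champion. In match $j=1,\ldots,k$, probe the champion and then $u_j$. If the second probe returns $1$, make $u_j$ the champion. Let $D_j$ be the distance from the champion to the mouse after match $j$, with $D_0=d(u_1,x)$.

Let $v$ be the champion before match $j$. If the bit is $1$, then
\[
D_j=d(u_j,m_{t+2j})\le d(v,m_{t+2j-1})\le D_{j-1}+1.
\]
If the bit is $0$, then $D_j\le D_{j-1}+2$ and
\[
D_j\le d(v,m_{t+2j-1})+1\le d(u_j,m_{t+2j}).
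\]
In both cases $D_j\le\min\{D_{j-1}+2,\ d(u_j,x)+2j\}$. Hence $D_k\le d(x,U)+2k$. The second inequality follows because the mouse has made at most $2k$ moves.
\end{proof}

\begin{theorem}[\cite{GRS}]\label{thm:grs}
Every connected graph with at most $n$ vertices has $\loc(G)=O(\sqrt n)$.
\end{theorem}

\begin{proof}
Let $R=\lceil\sqrt n\rceil$, and let $U$ be a maximal set of vertices at pairwise distance more than $2R$. If $|U|>1$, the balls of radius $R$ around these vertices are disjoint and each has more than $R$ vertices. So $|U|\le R$. Every vertex is within $2R$ of $U$, and Lemma~\ref{lem:tour} gives $\loc(G)\le4R$.
\end{proof}

Both of our upper bounds precede this tournament by an elimination stage. Fix integers $R,w\ge1$ and a number $\eta\in(0,1)$. Call a nonempty set $C\subseteq V$ \emph{reducible} if at least one of the following holds.
\begin{enumerate}
\item[(a)] Some ball of radius $2R$ contains at least $\eta|C|$ vertices of $C$.
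\item[(b)] There are sets $A,A'\subseteq C$, each of size at least $\eta|C|$, and nonempty sets $T,T'\subseteq V$, each of size at most $w$, such that
\begin{align*}
d(x,T)+8w&<d(x,T')&&\text{whenever }d(x,A)\le R,\\
d(x,T')+8w&<d(x,T)&&\text{whenever }d(x,A')\le R.
\end{align*}
\end{enumerate}

\begin{lemma}\label{lem:elim}
Let $|V|\le n$ and $N=\lfloor\eta^{-1}\ln n\rfloor+1$, and assume $4wN\le R$. Let $C_0,L_0\subseteq V$ be such that every vertex lies in $C_0$ or within distance $4R$ of $L_0$. If every nonempty subset of $C_0$ is reducible, then $\loc(G)\le6R+2|L_0|$.
\end{lemma}

\begin{proof}
After an arbitrary probe at time $0$, the cat plays as follows.

\begin{quote}
\textbf{Algorithm 1: elimination followed by a tournament.}
\begin{enumerate}
\item Set $C\leftarrow C_0$ and $L\leftarrow L_0$.
\item While $C$ is nonempty:
\begin{itemize}
\item If (a) holds, add the centre of the ball to $L$ and delete the ball from $C$.
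\item Otherwise run a tournament on $T\cup T'$. If the winner lies in $T'$, delete $A$ from $C$. If not, delete $A'$.
\end{itemize}
\item Run a tournament on $L$ and name its winner.
\end{enumerate}
\end{quote}

Each iteration deletes at least an $\eta$ fraction of $C$, so there are at most $N$ iterations. Each takes at most $4w$ steps. The mouse therefore stays within distance $R$ of $m_0$ throughout the loop.

We claim that at all times $m_0\in C$ or $d(m_0,L)\le4R$. Case (a) clearly preserves this. In case (b), let $x$ be the position of the mouse when the tournament starts. By Lemma~\ref{lem:tour}, the winner is within $d(x,T\cup T')+8w$ of $x$. If $m_0\in A$, the winner therefore cannot lie in $T'$. If $m_0\in A'$, it cannot lie in $T$. So $m_0$ is not deleted.

When the loop ends, the mouse is within $5R$ of $L$, and $|L|\le|L_0|+N$. The final winner is thus within $5R+2|L_0|+2N\le6R+2|L_0|$ of the mouse. This argument applies to every walk consistent with the answers.
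\end{proof}

\section{Degree is Bounded, Treewidth is Bounded}\label{sec:tw}

Small separators make every set reducible, with $\eta$ independent of $n$. This gives the conjectured logarithmic bound.

\begin{theorem}\label{thm:tw}
If $G$ is connected and has $n$ vertices, maximum degree at most $\Delta$ and treewidth less than $k$, then $\loc(G)\le\Delta^{O(k)}\log n$.
\end{theorem}

\begin{proof}
Fix a rooted tree decomposition with nonempty bags of size at most $k$. Put
\[
w=2k,\qquad r=9k,\qquad J=2k^2\Delta^{r+2},\qquad\eta=\frac1{4J},\qquad R=4wN,
\]
with $N$ as in Lemma~\ref{lem:elim}. We show that every nonempty $C\subseteq V$ is reducible. The lemma, applied with $C_0=V$ and $L_0=\emptyset$, then gives $\loc(G)\le6R\le\Delta^{O(k)}\log n$.

Choose a bag $S$ such that every component of $G-S$ contains at most half of $C$. At most $k\Delta^{r+1}$ vertices lie within distance $r$ of $S$. For each of them, mark one node of the decomposition whose bag contains it. Close the set of marked nodes under least common ancestors, which at most doubles its size. Let $S^*$ be the union of the marked bags, so that $|S^*|\le J/\Delta$.

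After the marked nodes are removed from the decomposition tree, each remaining subtree is adjacent to at most two marked nodes. Hence each component of $G-S^*$ has at most $2k=w$ neighbours in $S^*$. Since $G$ is connected, there are at most $\Delta|S^*|\le J$ components.

Call a vertex of $C$ \emph{far} if its distance from $S^*$ exceeds $R$. If at least a quarter of $C$ is not far, then (a) holds for a ball centred in $S^*$. Otherwise more than $3|C|/4$ vertices are far, and some component $Q$ of $G-S^*$ contains at least $\eta|C|$ of them. More than $|C|/4$ far vertices lie outside the component of $G-S$ that contains $Q$. So a component $Q'$ of $G-S^*$, lying in a different component of $G-S$, also contains at least $\eta|C|$ far vertices.

Let $A,A'$ be the sets of far vertices in $Q,Q'$, and let $T,T'$ be the neighbourhoods of $Q,Q'$ in $S^*$. The sets $T$ and $T'$ are at distance at least $r$ from $S$ and lie in different components of $G-S$. They are therefore at distance at least $2r$ from each other. If $d(x,A)\le R$, then $x\in Q$, and every path from $x$ to $T'$ meets $T$. Thus
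\[
d(x,T')\ge d(x,T)+2r>d(x,T)+8w.
\]
The same argument applies to $A'$, and (b) holds.
\end{proof}

\section{Degree is Bounded, Treewidth is Arbitrary}\label{sec:general}

We first show that any subpolynomial degree bound improves on Theorem~\ref{thm:grs}. The tool is the following form of the stable lottery theorem.

\begin{lemma}[\cite{CJMW}]\label{lem:lottery}
Let $s$ be a random vertex and let $k\ge1$ be an integer. There is a random nonempty set $U$ of at most $k$ vertices, independent of $s$, such that
\[
\Pr[d(s,v)<d(s,U)]\le\frac1{k+1}\qquad\text{for every }v\in V.
\]
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which the minimizer picks $U$, the maximizer picks $v$, and the payoff is $\Pr_s[d(s,v)<d(s,U)]$. Against a mixed strategy $\nu$ of the maximizer, let $U$ consist of $k$ independent samples from $\nu$. For each $s$, the vertex $v$ is strictly the closest of these $k+1$ independent samples with probability at most $1/(k+1)$. The minimax theorem completes the proof.
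\end{proof}

\begin{theorem}\label{thm:upper}
For all $2\le\Delta\le n$ we have $\loc(n,\Delta)=O(\sqrt n/h^{1/4})$, with an absolute implied constant.
\end{theorem}

\begin{proof}
We may assume that $n$ is large and, by Theorem~\ref{thm:grs}, that $h\ge120$. Put
\[
w=\left\lfloor\sqrt{h/120}\right\rfloor,\quad R=\left\lceil\sqrt{n/w}\right\rceil,\quad r=8w,\quad k=8w^2\Delta^{r+2},\quad\eta=\frac1{16k^{2w}}.
\]
Then $k\le\Delta^{15w}$, so $k^{2w}\le\Delta^{30w^2}\le n^{1/4}$. The number $N$ in Lemma~\ref{lem:elim} is thus $O(n^{1/4}\log n)$, and $4wN\le R$ for large $n$. We show that $\loc(G)\le8R$. We may assume that no ball of radius $2R$ covers $G$.

\emph{Thick and thin vertices.}
Call a vertex $z$ \emph{thin} if, for some integer $j\in(R,2R]$, at most $w$ vertices lie at distance exactly $j$ from $z$. List such a sphere as $s_1(z),\ldots,s_w(z)$, with repetitions if necessary. Call all other vertices \emph{thick}.

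The ball of radius $2R$ around a thick vertex has more than $Rw$ vertices. So a maximal set $L_0$ of thick vertices at pairwise distance more than $4R$ has size at most $n/(Rw)\le R$. Let $C_0$ be the set of thin vertices. By Lemma~\ref{lem:elim}, it suffices to show that every nonempty $C\subseteq C_0$ is reducible. Assume that (a) fails for $C$.

\emph{A random tournament.}
Apply Lemma~\ref{lem:lottery} to $s=s_i(z)$, with $z$ uniform in $C$ and $i$ uniform in $\{1,\ldots,w\}$. Take two copies $U,U'$ of the resulting random set and two uniform vertices $z,z'\in C$, all four independent. Form $T$ by choosing, for each $i$, a vertex of $U$ nearest to $s_i(z)$. Form $T'$ in the same way from $U'$ and $z'$.

Say that $z$ is \emph{good} if
\begin{enumerate}
\item[(i)] no vertex of $U\cup U'$ is within distance $2R$ of $z$, and
\item[(ii)] $d(s_i(z),v)\ge d(s_i(z),U)$ for every $i$ and every $v$ with $d(v,T')\le r+1$.
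\end{enumerate}
Define goodness of $z'$ symmetrically.

Since (a) fails, condition (i) fails with probability at most $2k\eta\le1/8$. The set $T'$ is independent of $(z,U)$, and at most $w\Delta^{r+2}$ vertices lie within distance $r+1$ of it. By Lemma~\ref{lem:lottery} and a union bound over $v$ and $i$, condition (ii) fails with probability at most $w^2\Delta^{r+2}/(k+1)\le1/8$. So $z$ and $z'$ are both good with probability at least $1/2$.

\emph{Good vertices have a margin.}
Let $z$ be good and let $u\in T'$. We claim that
\begin{equation}\label{eq:margin}
d(s_i(z),u)>d(s_i(z),T)+r\qquad\text{for every }i.
\end{equation}
By (i), the number $d(s_i(z),T)=d(s_i(z),U)$ is positive. If \eqref{eq:margin} failed, we could walk $r+1$ steps from $u$ toward $s_i(z)$, stopping early on arrival. The endpoint would violate (ii).

Now let $d(x,z)\le R$. By (i) we have $d(u,z)>2R$, so a shortest path from $x$ to $u$ contains some $s_i(z)$. Then \eqref{eq:margin} gives
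\[
d(x,u)>d(x,s_i(z))+d(s_i(z),T)+r\ge d(x,T)+8w.
\]
Hence $d(x,T')>d(x,T)+8w$. The symmetric statement holds if $z'$ is good.

\emph{Fixing the tournament.}
Fix $U,U'$ for which at least half of the pairs $(z,z')\in C^2$ have both members good. The pair $(T,T')$ now takes at most $k^{2w}$ values. Some value therefore arises from at least $|C|^2/(2k^{2w})$ such pairs. Let $A$ and $A'$ be the sets of first and second members of those pairs. Both have size at least $|C|/(2k^{2w})\ge\eta|C|$, and (b) holds.
\end{proof}

We turn to the lower bound. We use the standard existence of expanders of bounded degree (see \cite{HLW}) in the following form. There is a constant $D\ge2$ such that, for every even $N$, there is a connected graph $X_N$ with $N$ vertices and maximum degree at most $D$ in which every set of $N/2$ vertices has a closed neighbourhood of size at least $3N/4$. A walk in $X_N$ can avoid any prescribed sequence of small sets.

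\begin{lemma}\label{lem:escape}
Let $F_0,F_1,\ldots$ be sets of at most $N/4$ vertices of $X_N$. For every $j$, at least $N/2$ vertices are endpoints of walks $x_0,\ldots,x_j$ with $x_i\notin F_i$ for all $i\le j$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. If it holds for $j$, then at least $3N/4$ vertices are reachable in one more step, and at most $N/4$ of them are forbidden.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are constants $\Delta_0,n_0$ and $c>0$ such that
\[
\loc(n,\Delta)\ge\frac{c\sqrt n}{h^{1+\eps}}
\]
whenever $n\ge n_0$ and $\Delta_0\le\Delta\le n$.
\end{theorem}

\begin{proof}
All implied constants may depend on $\eps$. Put $K=\lceil1/\eps\rceil$, choose an even integer $q$ with
\begin{equation}\label{eq:q}
q^{1/(K+1)}\ge101(D+1)^4,
\end{equation}
and let $\Delta_0=\max\{q+1,3D+2\}$.

\paragraph{The graph.}
Let $\ell=\lceil C_1h\rceil$ and $\rho=\lfloor c_1\sqrt n/\ell^{1+1/K}\rfloor$, where $C_1$ is a large constant and $c_1$ a small one. Put $r=2\ell$. Since $\ell=O(\log n)$, we have $\rho\ge\ell$ for large $n$. We use three auxiliary graphs.
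\begin{itemize}
\item $Y$ is obtained from $X_M$, with $M=60(D+1)r$, by replacing every edge with a path of length $r$. The vertices of $X_M$ are its \emph{branch vertices}. We have $|Y|=O(\ell^2)$.
\item $E=X_{q^a}$, where $a$ is the least integer with $q^{Ka}\ge|Y|$. We have $|E|=O(\ell^{2/K})$.
\item $B=X_{100\rho}$.
\end{itemize}
Let $p=(K+1)a=O(\log\ell)$. Choose $C_1$ so that $\ell\ge2p$ and $\ell\ge4h$. Then
\[
(\Delta-1)^{\ell-p}\ge(\Delta-1)^{2h}\ge n\ge|B|.
\]
Identify the vertices of $E$ with the words of length $a$ over $q$ letters. Give the vertices of $Y$ distinct words of length $Ka$ over $q$ letters. Give the vertices of $B$ distinct words of length $\ell-p$ over $\Delta-1$ letters.

The graph $G$ has a vertex $(e,y,b,z)$ for every $e\in E$, $y\in Y$, $b\in B$ and \emph{height} $z\in\{0,\ldots,\rho+1\}$. An edge between two such vertices changes exactly one coordinate. It may move $e$ along an edge of $E$, move $y$ along an edge of $Y$, or change $z$ by one. At height $0$ only, it may also move $b$ along an edge of $B$.

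Call the vertices of height $0$ \emph{ground vertices}. The \emph{address} of $(e,y,b,0)$ is the concatenation of the words of $e$, $y$ and $b$, and has length $\ell$. Add to $G$ the prefix tree of these addresses. Its leaves are the ground vertices, and it has one new vertex for each proper prefix.

The graph $G$ is connected and has maximum degree at most $\Delta$. Its number of vertices is at most
\[
|E|\,|Y|\,|B|\,(\rho+2+\ell)=O(\ell^{2+2/K}\rho^2),
\]
which is at most $n$ if $c_1$ is small. It remains to show that $\loc(G)\ge\rho$.

Let $\lambda(v)$ denote the distance from $v$ to the root of the prefix tree. For a prefix this is its length, and $\lambda(e,y,b,z)=\ell+z$.

\paragraph{Positions hidden from a probe.}
To each vertex $c$ of $G$ assign a triple $(e_c,y_c,b_c)$. If $c$ has four coordinates, take the first three. If $c$ is a proper prefix, take the first three coordinates of an arbitrary leaf descending from it.

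For $e'\in E$, let $F(e')$ be the set of $e\in E$ with the following property. There are $j\in\{1,\ldots,p\}$ and $e_1,e_2\in E$ such that $d_E(e',e_1)\le2j$, $d_E(e_2,e)\le2j$, and the words $e_1,e_2$ share their first $\min\{j,a\}$ letters. Since $\min\{j,a\}\ge j/(K+1)$ for $j\le p$, inequality \eqref{eq:q} gives
\begin{equation}\label{eq:F}
|F(e')|\le\sum_{j=1}^p(D+1)^{4j}q^{a-\min\{j,a\}}\le|E|\sum_{j\ge1}101^{-j}=\frac{|E|}{100}.
\end{equation}
Say that $m=(e,y,b,z)$ is \emph{hidden from} $c$ if
\[
e\notin F(e_c),\qquad d_Y(y,y_c)\ge r,\qquad b\ne b_c.
\]
We claim that
\begin{equation}\label{eq:hidden}
d(c,m)=\lambda(c)+\lambda(m)\qquad\text{whenever $m$ is hidden from $c$.}
\end{equation}
The route through the root gives the upper bound, so only the lower bound needs proof.

First consider the ground vertices $g=(e,y,b,0)$ and $g'=(e_c,y_c,b_c,0)$. Suppose they are joined by a path of length less than $2\ell$. Replacing every height by $0$ does not lengthen it, so we may assume that it uses only ground vertices and prefixes. Let $v$ minimize $\lambda$ on the path, and put $j=\lambda(v)$. Then $j\ge1$, because a path through the root has length at least $2\ell$.

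Suppose $j\ge p$. Then every vertex on the path determines a $Y$-coordinate, and that coordinate changes only along edges of $Y$. The path thus has length at least $d_Y(y,y_c)\ge2\ell$, a contradiction.

Suppose instead that $j<p$. Consider the part of the path from the last ground vertex before $v$ to the first ground vertex after $v$. It has length at least $2(\ell-j)$, and the addresses of its two ends share their first $j$ letters. The two remaining parts have total length less than $2j$, and each starts and ends at a ground vertex. Along them we therefore have $\lambda>\ell-j>a$. So on these two parts the $E$-coordinate is defined and changes only along edges of $E$. This shows that $e\in F(e_c)$, again a contradiction. Hence $d(g,g')=2\ell$.

If $c$ is a proper prefix, then
\[
d(c,g)\ge2\ell-d(c,g')=\ell+\lambda(c).
\]
A path from $m$ to $c$ uses at least $z$ edges that change the height, and its other edges project to a walk from $g$ to $c$. So $d(c,m)\ge z+\ell+\lambda(c)$.

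If $c$ has height $z_c$, then a path from $m$ to $c$ must visit height $0$, because $b\ne b_c$. It uses at least $z+z_c$ edges that change the height, and its other edges project to a walk from $g$ to $g'$. So $d(c,m)\ge z+z_c+2\ell$. This proves \eqref{eq:hidden}.

\paragraph{The answers.}
Fix a strategy of the cat. We define the answers first, and find walks that produce them afterwards. Write $\delta_i=\lambda(c_i)-\lambda(c_{i-1})$. By \eqref{eq:hidden}, a mouse that is always hidden from the current probe, and has height $z_i$ at time $i$, produces the answers
\begin{equation}\label{eq:answer}
\one\{\delta_i+z_i-z_{i-1}\le0\}.
\end{equation}

Divide the steps into \emph{rounds} of six, so that round $j$ runs from time $6j-6$ to time $6j$. To the six steps of a round assign the increments
\[
+1,\quad\mu,\quad-1-\mu,\quad0,\quad0,\quad0.
\]
Here $\mu=-1$ if $\delta_i=0$ at the second step of the round, and $\mu=0$ otherwise. If step $i$ is assigned the increment $\mu_i$, give the answer
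\[
\sigma_i=\one\{\delta_i+\mu_i\le0\}.
\]
This depends only on $c_0,\ldots,c_i$. Together with the cat's strategy, the rule therefore determines the entire infinite sequence of probes and answers.

At the second step of a round, the increments $\mu$ and $\mu+1$ give the same answer in \eqref{eq:answer}. So in each round a hidden mouse has two ways to produce the prescribed answers. It may \emph{rest}, following the assigned increments and ending at its initial height. Or it may \emph{climb}, using $\mu+1$ at the second step and ending one unit higher. In neither case does it go below its initial height. The available heights allow it to rest from any height at most $\rho$, and to climb from any height at most $\rho-1$.

The last three steps of a round leave the height unchanged. The mouse can use them for one move in $E$, one move in $Y$ and, if it is at height $0$, one move in $B$.

\paragraph{Staying hidden.}
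Let $P_j$ be the set of at most seven probes made at times $6j-6,\ldots,6j$, and let $P_0=\emptyset$. Fix a time $t$, and let $J\ge1$ satisfy $6J-6\le t\le6J$. We choose the three coordinates separately, up to the end of round $J$.

By \eqref{eq:F} and Lemma~\ref{lem:escape}, there is a walk $e_0,\ldots,e_J$ in $E$ with $e_j\notin F(e_c)$ for all $c\in P_j\cup P_{j+1}$. In round $j$ the mouse moves from $e_{j-1}$ to $e_j$. The first condition for being hidden then holds at all times.

For the second coordinate, group the rounds into \emph{phases} of $r$ rounds. A phase involves at most $7r$ probes. For each probe $c$, at most $2(D+1)$ branch vertices are at $Y$-distance less than $2r$ from $y_c$. Each phase thus rules out at most $14(D+1)r\le M/4$ branch vertices. By Lemma~\ref{lem:escape}, there is a walk $y_0,\ldots,y_{\lceil J/r\rceil}$ in $X_M$ with $d_Y(y_j,y_c)\ge2r$ for every probe $c$ of phase $j$. During phase $j$ the mouse travels from $y_{j-1}$ to $y_j$ at one edge of $Y$ per round, or waits if these vertices are equal. It stays within distance $r$ of $y_j$, so the second condition holds at all times.

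For the third coordinate, put $j_0=\max\{0,J-1-\rho\}$. By Lemma~\ref{lem:escape}, at least $50\rho$ vertices of $B$ are endpoints of walks $b_0,\ldots,b_{j_0}$ with $b_j\ne b_c$ for all $c\in P_j\cup P_{j+1}$. Rounds $j_0+1,\ldots,J$ involve at most $7(\rho+1)\le14\rho$ probes. We can therefore choose two such walks whose endpoints are distinct and differ from $b_c$ for all of these probes.

\paragraph{Two distant mice.}
Each of the two walks in $B$ defines a mouse, whose first two coordinates move as above. If $J-1\ge\rho$, the mouse starts at height $0$ and rests for $j_0$ rounds while following its walk in $B$. It then keeps its $B$-coordinate fixed, climbs for $\rho$ rounds, and rests in round $J$. If $J-1<\rho$, it starts at height $\rho$, keeps its $B$-coordinate fixed, and rests in every round.

Both mice are hidden from the current probe at every time up to $t$, so both produce the answers $\sigma_1,\ldots,\sigma_t$. At time $t$ they have different $B$-coordinates and heights at least $\rho$. Their distance is thus at least $2\rho$, and every vertex is at distance at least $\rho$ from one of them.

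This holds for every $t$ with the same infinite sequence of answers. By K\H{o}nig's lemma, a single infinite walk produces that sequence. Against this walk the cat never locates the mouse to within less than $\rho$. Hence
\[
\loc(G)\ge\rho=\Omega\!\left(\frac{\sqrt n}{h^{1+\eps}}\right).\qedhere
\]
\end{proof}

\end{document}
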